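\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gga}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf Conservation Laws of Higher Rank Fields in the ${\bf Sp(2M)}$ Symmetric Generalized Space-Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The local conservation laws of the $Sp(2M)$ invariant field equations of any rank $r$ in the matrix space $\M_M$ are classified. Below the top degree, nontrivial on-shell closed forms exist exactly in the degrees $sM-s(s-1)/2$ with $r/2\le s\le\min(r,M-1)$. For each irreducible field and each of these degrees, one inequality on the Young diagram of the field decides whether conservation laws exist. When they do, they form an irreducible $sp(2M)$-module, whose highest weight is found. Explicit representatives are given. The multilinear currents of Gelfond and Vasiliev lie at the endpoint $s=r/2$. As an application, the rank 1 scalar is shown to have conservation laws of order $n\ge1$ in the field if and only if $n\le 2M-2$.
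\end{abstract}

\section{Introduction}

Fronsdal \cite{Fr} proposed to describe the tower of $4d$ massless fields in a space whose coordinates form a symmetric matrix. Particle models \cite{BLS} and field equations \cite{BHS} were later formulated in the space $\M_M$ with coordinates $X^{\ga\gb}=X^{\gb\ga}$, $\ga,\gb=1,\dots,M$. Its dimension is $N=M(M+1)/2$, and its generalized conformal group is $Sp(2M)$. Gelfond and Vasiliev \cite{GV1} introduced the rank $r$ equations
\begin{equation}\label{eq}
\Big(\frac{\p}{\p X^{\ga\gb}}+\sum_{i=1}^r\frac{\p^2}{\p y_i^\ga\p y_i^\gb}\Big)C(y|X)=0\,,
\end{equation}
which are solved in particular by products of $r$ fields of rank 1. They listed the rank 2 fields and equations, and showed that most of these equations are the conservation conditions for the $M$-form currents of \cite{cur}.

In \cite{GV2} the same authors found the fields, the equations and the whole $\sigma_-$ cohomology for every rank. They also built, from fields of rank $2s$, closed forms of degree
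\begin{equation}\label{ps}
p_s=sM-\tfrac12 s(s-1)\,.
\end{equation}
These numbers increase strictly from $p_0=0$ to $p_M=N$.

Thus some fields of even rank are known to be currents. Our aim is to decide, for every field of every rank and every degree $p<N$, whether it gives a nontrivial closed $p$-form, and to find all such forms. The answer is Proposition 3. It shows that the currents of \cite{cur,GV2} occupy the first of a sequence of degrees $p_s$, $r/2\le s\le\min(r,M-1)$. The later degrees give conservation laws for odd ranks, and for those rank 2 fields to which no current was attached in \cite{GV1}. The $\sigma_-$ cohomology alone does not display all of them: except in the lowest degree available to a given field, every representative depends explicitly on $X$.

Conservation laws are understood as characteristic cohomology \cite{BBH}; see \cite{act} for the unfolded setting. We identify them with the local cohomology of a polynomial ring along the null cone of $O(r)$. Such cohomology was studied for reductive groups by Van den Bergh \cite{VdB} and computed for the special linear group in \cite{Witt,RWW}. The use of invariants to control modules supported at the origin follows Witt \cite{Witt}. For $O(r)$, the cohomological dimension and the highest nonzero module (our case $k=0$) were analyzed in \cite{JPSW}, and related computations for $O(4)$ are in \cite{LP}. Free resolutions of the relevant $sp(2M)$-modules are known \cite{En,EW}, and their lengths, which fix the lowest degree, were announced in \cite{AH}. Our reduction of the rank is an analogue of Kudla's induction principle \cite{Ku}. To our knowledge, the determination of all degrees together with their module structure is new.

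Section 2 sets up the complex of local forms. Section 3 states the classification and its consequences. Section 4 relates rank $r$ in $\M_M$ to rank $r-2$ in $\M_{M-1}$. Section 5 gives the currents explicitly, and section 6 concludes. The inductive computation of the cohomology is in the Appendix.

\section{Unfolded Dynamics and Closed Forms}

We work over $\CC$. Write $u^i_\ga$ for $\p/\p y_i^\ga$, regard $u_\ga$ as a vector of $\CC^r$, and put $A=\CC[u]$, $G=O(r,\CC)$. Equation (\ref{eq}) trades all $X$-derivatives for $y$-derivatives, and the latter are unconstrained at any given point. So a local form that is linear in $C$ and polynomial in $X$ is, on shell, uniquely of the type
\[
J_\omega=\omega(u,X,dX)\,C(y|X)\big|_{y=0}\,,\qquad \omega\in A\otimes\CC[X]\otimes{\textstyle\bigwedge}(dX)\,.
\]
One has $dJ_\omega=J_{Q\omega}$, where
\begin{equation}
Q=d-\sigma\,,\qquad \sigma=dX^{\ga\gb}\,u_\ga\cdot u_\gb\,.
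\end{equation}
Conservation laws of degree $p$ are the elements of $H^p=H^p(Q)$. Closure is no condition for $p=N$, so we take $p<N$.

The differential $Q$ commutes with $G$ and with the Weyl algebra $\D$ generated by
\begin{equation}
u^i_\ga\,,\qquad \nabla_i^\ga=\frac{\p}{\p u^i_\ga}-2X^{\ga\gb}u^i_\gb\,.
\end{equation}
These operators are the transposes of the higher spin symmetries $\p/\p y$ and $y-2X\p/\p y$ of (\ref{eq}). The algebra $so(r)$ acts through $\D$. The subalgebra $\D^G$ is generated \cite{Howe} by the $sp(2M)$ generators
\[
P_{\ga\gb}=u_\ga\cdot u_\gb\,,\qquad L_\ga{}^\gb=u_\ga\cdot\nabla^\gb+\tfrac r2\delta_\ga^\gb\,,\qquad K^{\ga\gb}=\nabla^\ga\cdot\nabla^\gb\,.
\]
A {\it highest vector} is one annihilated by all $P_{\ga\gb}$ and by $L_\ga{}^\gb$ with $\ga<\gb$. The {\it weight} of a vector is the list of eigenvalues of $L_1{}^1,\dots,L_M{}^M$.

For a vector field $\zeta$ on $\M_M$ one has $\{Q,i_\zeta\}={\cal L}_\zeta-\zeta^{\ga\gb}u_\ga\cdot u_\gb$. Hence, in cohomology, $P_{\ga\gb}$ acts as $\p/\p X^{\ga\gb}$, and $u_\ga\cdot\nabla^\gb$ generates the tensor action of $GL_M$. The {\it tensor weight}, in which lower indices count $+1$ and upper indices $-1$, is therefore the weight minus $r/2$. It also follows that every $\D$-submodule of $H^p$ is stable under $SO(r)\times GL_M$.

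Let $I\subset A$ be the ideal generated by all $u_\ga\cdot u_\gb$. Its local cohomology $H^p_I(A)$ is the cohomology of the \v Cech complex of localizations of $A$ at products of these generators \cite{24}.

\head{Proposition 1}

{\it $H^p\cong H^p_I(A)$ as a module over $\D$ and $G$, with $\nabla$ acting as $\p/\p u$.}

\medskip
Indeed, put $t_{\ga\gb}=\p/\p X^{\ga\gb}$, so that $Q=dX^{\ga\gb}(t_{\ga\gb}-u_\ga\cdot u_\gb)$. The complex and the action of $\D$ still make sense if $\CC[X]$ is replaced by any module over the Weyl algebra of $X$ and $t$. Replace it by the \v Cech complex of $\CC[t]$ with respect to the $N$ variables $t$, with $X=-\p/\p t$. The only cohomology of the latter is $\CC[X]$, in degree $N$. So the resulting double complex has cohomology $H^p$ in total degree $p+N$.

On the other hand, $Q$ is the Koszul differential of the regular sequence $t_{\ga\gb}-u_\ga\cdot u_\gb$ in $A[t]$. On each localization its cohomology sits in degree $N$ and results from the substitution $t_{\ga\gb}=u_\ga\cdot u_\gb$. What remains is the \v Cech complex of $I$. By the chain rule, $\nabla$ becomes $\p/\p u$.

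\medskip
Let $H^p(\sigma)$ denote the cohomology of $\sigma$ on $X$-independent forms.

\head{Proposition 2}

{\it On any sum of $G$-isotypic components of the complex, $H(\sigma)$ and $H(Q)$ start in the same degree $p$. In that degree the natural map $H^p(\sigma)\to H^p(Q)$ is injective.}

\medskip
Suppose that $H^q(\sigma)=0$, and let $\beta$ be a $q$-form with $Q\beta$ independent of $X$. If $\beta$ depends on $X$, its part of highest degree in $X$ is $\sigma$-closed, and hence equal to some $\sigma\gamma$. Then $\beta+Q\gamma$ has lower degree in $X$. So $\beta$ can be made independent of $X$ without changing $Q\beta$. This shows that $H^q(Q)=0$ and that $H^{q+1}(\sigma)\to H^{q+1}(Q)$ is injective. Induction on $q$ finishes the proof.

\head{Comment 1.}
The ring $R=A^{SO(r)}$ is a Cohen--Macaulay domain \cite{HR}. It is finite over $A^G=\CC[u_\ga\cdot u_\gb]$, whose dimension is $p_{\min(r,M)}$. Taking invariants in the \v Cech complex gives
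\begin{equation}\label{inv}
(H^p)^{SO(r)}=H^p_{R_+}(R)=0\qquad\mbox{unless}\quad p=p_{\min(r,M)}\,,
\end{equation}
where $R_+$ is the ideal of elements of positive degree.

Say that a $\D$-module is {\it supported at the origin} if all $u^i_\ga$ act on it locally nilpotently. Such a module, if nonzero, contains a nonzero vector killed by all $u^i_\ga$. This vector is killed by the generators $\nabla^\ga_ju^i_\ga-\nabla^\ga_iu^j_\ga$ of $so(r)$. Therefore, for $p\ne p_{\min(r,M)}$, no nonzero subquotient of $H^p$ is supported at the origin.

\head{Comment 2.}
A form that is multilinear in fields of ranks $r_1,\dots,r_n$ is a linear form in their product, which has rank $r=r_1+\dots+r_n$. For identical fields one projects onto the (graded) symmetric part, and this projection commutes with $Q$. So the groups $H^p$ contain all conservation laws that are polynomial in the fields.

\head{Comment 3.}
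Smooth coefficients produce no new degrees. Let $S=\CC[t]$, and let $A_\gl$ be one of the finitely generated graded $S$-modules in (\ref{howe}) below. With coefficients in a space of functions $F$, the degree $p$ cohomology of its Koszul complex is ${\rm Tor}^S_{N-p}(A_\gl,F)$. Both $F=\CC[X]$ and the smooth functions on a convex open set are injective $S$-modules, the latter by the Ehrenpreis--Malgrange--Palamodov theorem (see \cite{Ob}). In both cases the cohomology is thus
\[
\Hom_S\big({\rm Ext}_S^{N-p}(A_\gl,S),F\big)\,.
\]
So the two kinds of conservation laws are the polynomial and the smooth solutions of a single homogeneous system with constant coefficients. They vanish in the same degrees, and nontrivial polynomial laws stay nontrivial.

\section{Conservation laws in the tensor product}

The irreducible $G$-modules $V_\gl$ are labelled by the Young diagrams $\gl$ whose first two columns contain at most $r$ cells together. Tensoring with $\det$ changes the height $h$ of the first column to $r-h$. By Howe duality \cite{KV,Howe},
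\begin{equation}\label{howe}
A=\bigoplus_\gl V_\gl\otimes A_\gl\,,
\end{equation}
where $\gl$ has at most $M$ rows. Here $A_\gl$ is an irreducible $sp(2M)$-module, generated under the $P_{\ga\gb}$ by the $GL_M$ tensor of type $\gl$. It is the space of on-shell derivatives of the dynamical field of type $\gl$ in the list of \cite{GV1,GV2}. The conservation laws of this field are
\[
H^p_\gl=\Hom_G(V_\gl,H^p)\,.
\]

Call an integer $k$ {\it admissible} if $0\le k\le r/2$ and $r-k<M$. For such $k$ put
\begin{equation}\label{slm}
s=r-k\,,\qquad \ell=r-2k\,,\qquad m=M-s+1\ge2\,.
\end{equation}
Suppose that $\gl_k\ge m$; for $k=0$ this is no condition. Then the rows of $\gl$ below the $k$-th form an $O(\ell)$ diagram $\nu$. Let $\mu$ be the diagram of the $O(\ell)$-module $V_\nu\otimes\det^m$. Our main result is the following.

\head{Proposition 3}

{\it Let $p<N$.

(i) $H^p\neq0$ if and only if $p=p_s$ for an admissible $k$. In this case $H^p$ is irreducible under the joint action of $\D$ and $G$.

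(ii) $H^{p_s}_\gl\ne0$ if and only if $\gl_k\ge m$.

(iii) A nonzero $H^{p_s}_\gl$ is the irreducible $sp(2M)$-module with highest weight
\begin{equation}\label{wt}
\Lambda=\big(\gl_1-m,\dots,\gl_k-m,\underbrace{0,\dots,0}_{M-s},-\mu_\ell,\dots,-\mu_1\big)-\tfrac\ell2\,(1,\dots,1)\,.
\end{equation}}

The proof is given in the Appendix.

The weight (\ref{wt}) is the sum of two familiar ones. The first belongs to the finite-dimensional $Sp(2M)$ tensor with rows $\gl_j-m$, $j\le k$, which is a generalized conformal Killing tensor. The second belongs to the polynomial solutions of the rank $\ell$ field of type $\mu$. In particular, $H^{p_s}_\gl$ is finite-dimensional exactly when $\ell=0$. This is the case $r=2s$ in which currents were constructed in \cite{cur,GV2}.

For rank 2 and $M\ge3$ the complete list is as follows. A field in the last column stands for its module of polynomial solutions.
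\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Field & $M$-forms & $(2M-1)$-forms\\
\hline
$c$ & none & $c$ ($M$ odd), $c_{\ga,\gb}$ ($M$ even)\\
$c_{\ga,\gb}=-c_{\gb,\ga}$ & none & $c_{\ga,\gb}$ ($M$ odd), $c$ ($M$ even)\\
$c_{\ga_1\dots\ga_n}$, $0<n<M$ & none & $c_{\ga_1\dots\ga_n}$\\
$c_{\ga_1\dots\ga_n}$, $n\ge M$ & ${\rm Sym}^{n-M}\CC^{2M}$ & $c_{\ga_1\dots\ga_n}$\\
\hline
\end{tabular}
\end{center}
The middle column consists of the currents of \cite{cur,GV1}. The last column shows that every rank 2 field has infinitely many conservation laws of degree $2M-1$.

For $M=4$, which describes the $4d$ massless fields, the fields with nontrivial closed forms are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $r=1$ & $r=2$ & $r=3$ & $r=4$ & $r=5$ & $r=6$\\
\hline
$p=4$ & all & $\gl_1\ge4$ & -- & -- & -- & --\\
$p=7$ & -- & all & $\gl_1\ge3$ & $\gl_2\ge3$ & -- & --\\
$p=9$ & -- & -- & all & $\gl_1\ge2$ & $\gl_2\ge2$ & $\gl_3\ge2$\\
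\hline
\end{tabular}
\end{center}
No other ranks and no other degrees $p<10$ occur.

For any $M$, admissible $k$ exist only if $r\le2M-2$. This bound is attained already by the rank 1 scalar $b(X)$, the even part of $C(y|X)$. Its conservation laws of order $n$ are the invariants in $H^p$, at rank $n$, of the group $\Gamma\subset O(n)$ of signed permutations.

For $k=0$ the empty diagram has such invariants. For $k\ge1$ take $k$ independent, isotropic, mutually orthogonal linear functions $a^i$ on $\CC^n$, and $k$ generic vectors $z_j$. The function
\[
g\longmapsto\prod_{\gamma\in\Gamma}\det\big(a^i(g\gamma z_j)\big)^m
\]
on $O(n)$ is nonzero and right $\Gamma$-invariant. Under left translations it is an $so(n)$ highest vector whose weight has $k$ entries $m|\Gamma|$, the rest being zero. By the Peter--Weyl theorem some $V_\gl$ with $\gl_k\ge m$ has a $\Gamma$-invariant vector. Hence {\it $b(X)$ has a nontrivial closed form of order $n$ and degree $p<N$ if and only if $p=p_s$ with $n/2\le s\le\min(n,M-1)$.}

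Finally, section 4 of \cite{GV1} proposed quartic charges supported on $2M$-dimensional surfaces in $\M_M$. For $M\ge4$ they are all trivial, because $2M<N$ and $2M$ is not among the rank 4 degrees. These are $2M-1$, $3M-3$ and, for $M\ge5$, $4M-6$.

\section{Rank $r$ -- rank $r-2$ correspondence}

Let $r\ge2$. Write $u_\ga=(a_\ga,w_\ga,b_\ga)$ with $w_\ga\in\CC^{r-2}$ and
\[
u_\ga\cdot u_\gb=a_\ga b_\gb+b_\ga a_\gb+w_\ga\cdot w_\gb\,.
\]
The line spanned by the function $a$ is preserved by a parabolic subgroup of $G$. Its Levi factor is $GL_1\times O(r-2)$, with $a$ of $GL_1$ charge $1$. Its unipotent radical $G_+$ acts by $w_\ga\to w_\ga+a_\ga c$, $c\in\CC^{r-2}$, with the compensating change of $b_\ga$.

On the set $a_1\ne0$ we use the coordinates $a_\ga$, $w_1$ and
\begin{equation}
q_\ga=u_1\cdot u_\ga\,,\qquad u'_\gb=w_\gb-\frac{a_\gb}{a_1}\,w_1\quad(\gb>1)\,.
\end{equation}
Primes will refer to the rank $r-2$ system in $\M_{M-1}$ with the variables $u'_\gb$. Let $\delta_q$ be the class of $(q_1\cdots q_M)^{-1}$ in $H^M_{(q)}(\CC[q])$, which is killed by every $q_\ga$.

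\head{Proposition 4}

{\it There is an isomorphism, compatible with differential operators and with $O(r-2)$,
\begin{equation}\label{loc}
H^p[a_1^{-1}]\cong E\otimes H'^{\,p-M}\,,\qquad E=\CC[a_1^{\pm1},a_2,\dots,a_M,w_1]\otimes\CC[\p/\p q]\,\delta_q\,.
\end{equation}
The vectors in (\ref{loc}) annihilated by the Lie algebra of $G_+$, by all $P_{1\ga}$ and by all $L_1{}^\gb$ with $\gb>1$ are the sums of the vectors
\begin{equation}\label{vec}
a_1^n\,\delta_q\otimes h'\,,\qquad n\in\mathbb Z\,,\quad h'\in H'^{\,p-M}\,.
\end{equation}
The vector (\ref{vec}) has $GL_1$ charge $n$ and $L_1{}^1$ eigenvalue $n-M-1+r/2$. For $\gb,\gga>1$, the operators $P_{\gb\gga}$ and $L_\gb{}^\gga$ act on it as $P'_{\gb\gga}$ and $L'_\gb{}^\gga$ act on $h'$.}

\medskip
The vector $u_\gb-(a_\gb/a_1)u_1$ has zero $a$-component and has $w$-component $u'_\gb$. Therefore $u_\gb\cdot u_\gga\equiv u'_\gb\cdot u'_\gga$ modulo the $q_\ga$. So $I$ becomes the sum of the ideals $(q)$ and $I'$, which involve disjoint sets of coordinates. The K\"unneth formula gives (\ref{loc}).

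The kernel of the operators $P_{1\ga}=q_\ga$ consists of the vectors without derivatives of $\delta_q$. In the new coordinates $L_1{}^\gb=a_1\p/\p a_\gb+q_1\p/\p q_\gb$, and the second term vanishes on this kernel. The group $G_+$ only shifts $w_1$. This proves (\ref{vec}).

Under rescaling of $u_1$, the coordinates $u'_\gb$ are invariant and $\delta_q$ has degree $-M-1$. Lastly, for $\gb,\gga>1$,
\[
L_\gb{}^\gga=a_\gb\frac{\p}{\p a_\gga}+q_\gb\frac{\p}{\p q_\gga}+u'_\gb\cdot\frac{\p}{\p u'_\gga}+\frac r2\,\delta_\gb^\gga\,.
\]
The second term acts on $\delta_q$ as $-\delta_\gb^\gga$, which lowers $r/2$ to $(r-2)/2$.

\section{Explicit currents}

Let $s<M$ and $m=M-s+1$. Given independent rows $\xi^1,\dots,\xi^s$ with components $\xi^j_\ga$, complete them to a matrix $g\in SL_M$ and set
\begin{equation}\label{Om}
\Omega_s(\xi)=\bigwedge_{j\le s,\ j\le\gb\le M}\big(g\,dX\,g^T\big)^{j\gb}\,.
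\end{equation}
This is a $p_s$-form. Another completion transforms the factors block-triangularly with unit determinant, so $\Omega_s$ does not depend on the completion. It is therefore regular on the matrices $\xi$ of rank $s$. Their complement has codimension $m\ge2$, so $\Omega_s$ is a polynomial in $\xi$.

The form $\Omega_s$ is $SL_M$ invariant. Under $\xi\to h\xi$ with $h\in GL_s$, its factors with $\gb\le s$ give $(\det h)^{s+1}$ and the others give $(\det h)^{M-2s}$. Thus
\begin{equation}\label{prop}
\Omega_s(h\xi)=(\det h)^m\,\Omega_s(\xi)\,,\qquad dX^{\ga\gb}\xi^j_\gb\wedge\Omega_s(\xi)=0\,.
\end{equation}
The second identity holds because each $dX^{\ga\gb}\xi^j_\gb$ is a combination of the factors in (\ref{Om}). Since $ms-2p_s=-sM$, the tensor weight of $\Omega_s$ is $(-s,\dots,-s)$.

For an admissible $k$, choose a basis of $\CC^r$ in which
\[
u_\ga\cdot u_\gb=\sum_{j=1}^k\big(a^j_\ga b^j_\gb+b^j_\ga a^j_\gb\big)+\sum_{j=1}^\ell w^j_\ga w^j_\gb\,,
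\]
and take $\xi=(a^1,\dots,a^k,w^1,\dots,w^\ell)$. Every term of $\sigma$ contains one of these rows, so $Q\Omega_s=0$ by (\ref{prop}). For $\ell=0$, let $\widetilde\Omega_s$ be the form obtained by the reflection $a^k\leftrightarrow b^k$. In that case we obtain currents of the rank and degree considered in \cite{cur,GV2}.

\head{Proposition 5}

{\it The class of $\Omega_s$ is nonzero. For $\ell>0$, every conservation law of degree $p_s$ is represented by
\begin{equation}\label{cur}
J=\Omega_s\;\eta\Big(\frac{\p}{\p y},\,y-2X\frac{\p}{\p y}\Big)\,C(y|X)\Big|_{y=0}
\end{equation}
with a polynomial $\eta$. For $\ell=0$ it is represented by a sum of two such terms, built from $\Omega_s$ and $\widetilde\Omega_s$.}

\medskip
We first show that $\Omega_s$ is not $\sigma$-exact. If $\Omega_s=\sigma\beta$, complete reducibility lets us take $\beta$ to transform under $GL_M$ as $\det^{-s}$. The exterior powers of the $dX^{\ga\gb}$ decompose into the duals of tensors whose diagrams $\kappa$ have the following property \cite{Mac}: each row that meets the diagonal is one cell longer than the corresponding column. The ring $A$ contains only polynomial representations of $GL_M$. So $\det^{-s}$ can occur only if the first $s$ columns of $\kappa$ have height $M$. The first $s$ rows then have length $M+1$, and
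\[
|\kappa|\ge s(M+1)+s(M-s)=2p_s\,.
\]
This is impossible for a form $\beta$ of degree $p_s-1$.

By Proposition 2, it remains to check that the isotypic components containing $\Omega_s$ have no cohomology below degree $p_s$. For $k=0$ the form is $SO(r)$ invariant, and this follows from (\ref{inv}). Note that this case does not use Proposition 3. For $k\ge1$, (\ref{prop}) shows that $\Omega_s$ is an $so(r)$ highest vector whose weight has $k$ entries $m$, the rest being zero. Its components thus have $\gl_{k+1}\le1$, and Proposition 3 excludes all lower degrees.

For $\ell>0$ the reflection $w^1\to-w^1$ changes $\Omega_s$ at most by a sign, so the $\D$-module generated by its class is $G$-stable. For $\ell=0$ the same is true of the module generated by $\Omega_s$ and $\widetilde\Omega_s$. By Proposition 3(i) this module is all of $H^{p_s}$. Transposing the action of $\D$ gives (\ref{cur}).

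\head{Proposition 6}

{\it Let $H^{p_s}_\gl\ne0$. If $p_s$ is the lowest degree in which the field $\gl$ has conservation laws, then those with an $X$-independent representative form one irreducible $GL_M$ tensor, generated by the highest vector. Otherwise no nonzero class has such a representative.}

\medskip
The classes in question form a $GL_M$-stable subspace annihilated by the $P_{\ga\gb}$. By Proposition 3(iii), this subspace is either zero or the irreducible tensor generated by the highest vector. In the lowest degree it is nonzero by Proposition 2.

In any other degree, Proposition 3(ii) for a larger $k$ gives $\gl_{k+1}>m\ge2$, and so $\mu_1=\gl_{k+1}>m$. The last entry of the tensor weight of the highest vector is then $-\mu_1-s<-(M+1)$. But a given index occurs at most $M+1$ times in a nonzero product of differentials. So no $X$-independent form has this weight.

\section{Conclusions}

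The relation between higher rank fields and currents now has a necessary and sufficient form. A rank $r$ field of type $\gl$ has nontrivial closed forms of degree $p<N$ exactly when $p=p_{r-k}$ for an admissible $k$ with $\gl_k\ge M-r+k+1$. They make up the irreducible module with highest weight (\ref{wt}), and all of them are of the type (\ref{cur}).

In algebraic terms, Proposition 3 gives all local cohomology modules of degree less than $N$ of the modules of covariants $A_\gl$ of the orthogonal group. For $r<M$ there are no others, since $\dim A^G=p_r<N$.

The classification is local. We have not studied the convergence of the charges for particular boundary conditions, or the cohomology in the top degree. The Minkowski-like subspaces of \cite{GV2}, where $O(r)$ is replaced by $GL_r$, are a natural next case for the reduction of section 4.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
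\setcounter{equation}{0}
\section*{Appendix. $Q$ cohomology}

We prove Proposition 3 by induction on $r$, allowing $r=0$. For $M=0$ the statement is empty. Write $H=H^p$ and $H'=H'^{\,p-M}$.

The passage from $(r,M,p)$ to $(r-2,M-1,p-M)$ preserves the condition $p<N$. It matches the admissible $k\ge1$ with the admissible $k'=k-1$. It leaves $\ell$ and $m$ unchanged and lowers $s$ by one, in agreement with $p_s(M)-M=p_{s-1}(M-1)$.

\subsection*{Degrees}

Let $r\ge2$, and let $B$ be a subquotient of $H$ by $G$-stable $\D$-submodules. If $B[a_1^{-1}]=0$, then every $G\times GL_M$ translate of $a_1$ acts locally nilpotently on $B$. These translates span all linear functions, so $B$ is supported at the origin. For $r\ge3$ the $SO(r)\times GL_M$ translates suffice, and $G$-stability is not needed.

Suppose first that $p$ is not of the form $p_s$ with an admissible $k\ge1$. Then $H$ is supported at the origin. For $r\le1$ this holds because $I$ vanishes only there. For $r\ge2$ it holds because $H[a_1^{-1}]=0$, by (\ref{loc}) and induction. By Comment 1, $H=0$ unless $r<M$ and $p=p_r$. This is the case $k=0$, treated below.

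Now let $p=p_s$ with $k\ge1$. Then $H\ne0$ by (\ref{loc}). The module $E$ is simple over the differential operators in its variables, and its endomorphisms are scalars. Hence every submodule of $E\otimes H'$ has the form $E\otimes B'$.

Let $B\subset H$ be a $G$-stable $\D$-submodule. Then $B[a_1^{-1}]=E\otimes B'$ with $B'$ stable under $O(r-2)$, so $B'=0$ or $B'=H'$ by induction. Thus either $B$ or $H/B$ is supported at the origin. Since $s<\min(r,M)$, Comment 1 gives $B=0$ or $B=H$. This proves (i) for $k\ge1$.

\subsection*{The case $k=0$}

Here $H$ is supported at the origin. By Kashiwara's lemma $H=\CC[\nabla]\otimes T$, where $T$ is the subspace killed by all $u^i_\ga$. The group $SO(r)$ acts trivially on $T$. The graded dual of $H^{SO(r)}$ is therefore a free $R$-module of rank $\dim T$. By (\ref{inv}) and local duality \cite{24}, it is also the canonical module of the domain $R$, which has rank one. So $\dim T=1$, and $H$ is a simple $\D$-module.

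The space $T$ is the part of $H$ of tensor weight $(-r,\dots,-r)$. It is therefore spanned by the class of $\Omega_r$, which was shown in section 5 to be nonzero. By (\ref{prop}), $G$ acts on $T$ by $\det^m$.

Apply (\ref{howe}) to $\CC[\nabla]$, on which the $P_{\ga\gb}$ act as Laplacians. Since $r<M$, every $V_\mu$ occurs. Its multiplicity space is irreducible, with highest weight $(0,\dots,0,-\mu_r,\dots,-\mu_1)-\frac r2(1,\dots,1)$. As $V_\gl=V_\mu\otimes\det^m$, this proves Proposition 3 for $k=0$.

\subsection*{Rank 2, $k=1$}

Here $p=m=M\ge2$. The zero set of $I$ is the union of the subspaces $a=0$ and $b=0$, which meet in codimension $2M>M+1$. The Mayer--Vietoris sequence gives $H=H^M_{(a)}(A)\oplus H^M_{(b)}(A)$, and a reflection exchanges the two summands. The second one is
\[
\CC[a,\p/\p b]\,(b_1\cdots b_M)^{-1}\,.
\]
Its generator is $sp(2M)$ invariant and has $GL_1$ charge $M$. The operators $a_\ga$ and $\p/\p b_\ga$ span the defining representation of $sp(2M)$ and have charge 1. So $H_\gl={\rm Sym}^{n-M}\CC^{2M}$ for $\gl=(n)$ with $n\ge M$, and $H_\gl=0$ otherwise, as claimed.

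\subsection*{Rank $r\ge3$, $k\ge1$}

Let $\bar\gl$ be $\gl$ without its first row. By highest weight theory, the $G_+$ invariants in $V_\gl$ form the irreducible $GL_1\times O(r-2)$-module with charge $\gl_1$ and diagram $\bar\gl$. The only exception is $V_\gl=\det$, which has charge zero. In all cases these invariants determine $\gl$. The trivial and determinant representations do not occur in $H$, by (\ref{inv}).

The kernel of $H\to H[a_1^{-1}]$ is a $\D$-submodule supported at the origin, so it vanishes by Comment 1. We regard $H$ as a subspace of (\ref{loc}).

\head{The highest weight.}
The commuting operators $P_{\ga\gb}$ are locally nilpotent on $H$, and $GL_M$ acts rationally. So every nonzero $sp(2M)$-submodule of $H_\gl$ contains a highest vector.

Restrict a highest vector $x\in\Hom_G(V_\gl,H)$ to the $G_+$ invariants. By Proposition 4 the restriction is $a_1^{\gl_1}\delta_q\otimes x'$, where $x'$ is a highest vector of $H'_{\bar\gl}$. The map $x\mapsto x'$ is injective. By induction, if $H_\gl\ne0$ then $H'_{\bar\gl}\ne0$, and $x$ is unique up to a factor. The weight of $x$ is the weight of $x'$ preceded by
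\[
\Lambda_1=\gl_1-M-1+\tfrac r2=\gl_1-m-\tfrac\ell2\,.
\]
This is (\ref{wt}).

\head{Necessity in (ii).}
For $k\ge2$, the condition $H'_{\bar\gl}\ne0$ already says that $\gl_k\ge m$. For $k=1$, the weight of $x'$ starts with $\Lambda_2=-\ell/2$, because $M-s\ge1$. Dominance for $GL_M$ requires $\Lambda_1\ge\Lambda_2$, that is, $\gl_1\ge m$.

\head{Sufficiency in (ii).}
Let $\gl_k\ge m$, so that $H'_{\bar\gl}\ne0$ by induction. Take a highest vector $h'$ for $so(r-2)$ in the $\bar\gl$ component of $H'$, and put
\[
v=a_1^{\gl_1}\delta_q\otimes h'\in H[a_1^{-1}]\,.
\]
We show that $v\in H$.

The vector $v$ is an $so(r)$ highest vector, and its weight is dominant integral because $\gl_1\ge\gl_2$. Let $F$ be the $so(r)$-module that it generates. Since $so(r)$ commutes with $sp(2M)$, all vectors of $F$ are killed by $P_{1\ga}$ and $L_1{}^\gb$ with $\gb>1$, and they have the same $L_1{}^1$ eigenvalue as $v$. By Proposition 4, any vector of $F$ killed by the Lie algebra of $G_+$ then has charge $\gl_1$. So it lies in the irreducible $so(r-2)$-module generated by $v$. Hence $F$ has no second highest vector. It is irreducible, and therefore finite-dimensional.

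The image $\bar F$ of $F$ in $H[a_1^{-1}]/H$ is killed by some power of $a_1$. Its annihilator in $A$ is $SO(r)$-stable, so it contains a power of the ideal $(u^1_1,\dots,u^r_1)$.

Suppose that the image $\bar v$ of $v$ is nonzero. Multiply it by a monomial in $u_1$ of the largest degree $j\ge0$ that leaves it nonzero. The product is killed by all $u^i_1$, so $u_1\cdot\nabla^1=\nabla^1\cdot u_1-r$ acts on it as $-r$. The eigenvalue of $u_1\cdot\nabla^1$ on $\bar v$ is thus $-r-j$. By Proposition 4, however, this eigenvalue is
\begin{equation}
\gl_1-M-1\ \ge\ m-M-1=-s\ >\ -r\,.
\end{equation}
This contradiction shows that $v\in H$. The $O(r-2)$ orbit of $v$ spans $G_+$ invariants with charge $\gl_1$ and diagram $\bar\gl$. Hence $H_\gl\ne0$.

\head{Irreducibility.}
Let $x,\tilde x\in H_\gl$ with $x\ne0$, and let $W$ be an irreducible $SO(r)$ constituent of $V_\gl$. We claim that
\begin{equation}\label{claim}
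\tilde x(W)\subset\D\,x(W)\,.
\end{equation}
If $W=V_\gl$, the right hand side is $G$-stable and equals $H$ by (i).

Otherwise $V_\gl$ is the sum of two inequivalent constituents, and $H_\gl=\Hom_{SO(r)}(W,H)$. By (i), $H$ is finitely generated over $\D$, so it has a maximal $\D$-submodule. This submodule meets its image under a reflection in zero, again by (i). So $H$ is a direct sum of at most two simple $\D$-modules $B$. Each nonzero space $\Hom_{SO(r)}(W,B)$ is an $sp(2M)$-submodule of $H_\gl$ and contains a highest vector. The highest vector is unique, so only one $B$ contributes. Then $\D\,x(W)=B$, which proves (\ref{claim}).

Choose a basis $v_i$ of $W$. Choose elements $e_{ij}$ of the enveloping algebra of $so(r)$ that act as matrix units on $W$, and as zero on the other constituent if there is one. By (\ref{claim}) there is $c\in\D$ with $c\,x(v_1)=\tilde x(v_1)$. The element $\sum_ie_{i1}\,c\,e_{1i}$ of $\D$ takes $x(v_i)$ to $\tilde x(v_i)$ for all $i$, and kills the image of the other constituent. Summing over the constituents and averaging over $G$, we obtain an element of $\D^G$ that takes $x$ to $\tilde x$. Since $\D^G$ is generated by $sp(2M)$, the module $H_\gl$ is irreducible. This completes the proof of Proposition 3.

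\end{document}
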